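\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{thmC}{Theorem~C}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Berk}{\operatorname{Berk}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\ox}{\mathcal{O}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title[Equidistribution by interpolation]
{An elementary proof of arithmetic equidistribution for regular polynomial automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

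\begin{abstract}
We give an elementary proof of Lee's theorem that, at every place, the Galois orbits of a generic sequence of periodic points of a regular polynomial automorphism of $\af^n$ over a number field converge to an invariant measure. We compare two Galois orbits directly, by Lagrange interpolation and the product formula. No Green function, adelic metric or earlier equidistribution theorem is needed. The same comparison gives the equidistribution of small points for strongly regular pairs.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field. For a polynomial map $f:\af^n\to\af^n$ over $K$, write $I(f)$ for the indeterminacy locus of its extension to $\pp^n$. A polynomial automorphism $f$ of degree at least $2$ is \emph{regular} if $I(f)\cap I(f^{-1})=\emptyset$. A sequence $\{x_m\}$ of algebraic points is \emph{generic} if each proper subvariety contains $x_m$ for only finitely many $m$. Fix a place $v$ of $K$. A point $x$ with Galois orbit $\Gamma_x$ gives the probability measure
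\[
\nu_x=\frac1{|\Gamma_x|}\sum_{y\in\Gamma_x}\delta_y
\]
on the Berkovich space $\Berk(\pp^n_{\cc_v})$. Our aim is a simple proof of the main theorem of Lee \cite{Le}.

\begin{thmA}
Let $f$ be a regular polynomial automorphism of $\af^n$ over $K$. For each place $v$, the space $\Berk(\pp^n_{\cc_v})$ carries an $f$-invariant probability measure $\mu_{f,v}$ such that $\nu_{x_m}\to\mu_{f,v}$ weakly for every generic sequence $\{x_m\}$ of periodic points of $f$.
\end{thmA}

Theorem~A is the arithmetic counterpart of results over $\cc$ due to Bedford, Lyubich \& Smillie \cite{BLS} for $n=2$ and to Dinh \& Sibony \cite{DS} in general. Lee proves it by constructing a semipositive adelic metric from local Green functions in the style of Kawaguchi \cite{K}. He then computes the height of $\pp^n$ by Zhang's inequalities \cite{Z} and applies Yuan's equidistribution theorem \cite{Y}, which rests on arithmetic intersection theory. Dujardin \& Favre \cite{DF} give an account of this route in the plane.

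We neither use Yuan's theorem nor construct the measure in advance. Instead we show that $\int\log^+|P|\,d\nu_{x_m}$ is a Cauchy sequence for every polynomial $P$. Given two Galois orbits, interpolation expresses products of values of $P^s$ on one as linear combinations of such products on the other. The coefficients do not depend on $P$, and the product formula bounds them. Taking $s$-th roots makes them negligible. The dynamics enters through two facts: the map $(f^i,f^{-i})$ grows at least like $\|x\|^{2^i}$ at infinity, and its height on periodic points is bounded independently of $i$.

The argument also applies to the pairs of maps introduced in \cite{Le}.

\begin{df}\label{SR}
Two polynomial maps $f,g:\af^n\to\af^n$ over $K$, of degree at least $2$, form a \emph{strongly regular pair} if
\begin{itemize}
\item $I(f)\cap I(g)=\emptyset$,
\item $f\circ g=g\circ f$,
\item $\deg(f\circ g)<\min(\deg f,\deg g)$.
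\end{itemize}
\end{df}

\noindent Lee also requires algebraic stability and lower bounds for the heights of $f(x)$ and $g(x)$. We do not need these assumptions. If $S=\{f,g\}$ is strongly regular and $\deg f=\deg g=d$, its canonical height is
\[
\widetilde h_S(x)=\lim_{i\to\infty}d^{-i}\,h\bigl(f^i(x),g^i(x)\bigr),
\]
and $\{x_m\}$ is \emph{small} if $\widetilde h_S(x_m)\to0$. Remark~\ref{dictionary} shows that this agrees with the definition in \cite{Le}. A generic sequence in $\pp^n$ has only finitely many terms at infinity, and we always discard them.

\begin{thmB}
Let $S=\{f,g\}$ be a strongly regular pair with $\deg f=\deg g$. Then generic small sequences exist. For each place $v$, there is a probability measure $\mu_{S,v}$ on $\Berk(\pp^n_{\cc_v})$ such that $\nu_{x_m}\to\mu_{S,v}$ weakly for every such sequence.
\end{thmB}

Since $\mu_{f,v}$ will be defined as a limit, we need at least one generic sequence of periodic points. We therefore also prove the third theorem of \cite{Le}.

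\begin{thmC}
The periodic points of a regular polynomial automorphism of $\af^n$ over $K$ are Zariski dense.
\end{thmC}

Arithmetic equidistribution began with the variational method of Szpiro, Ullmo \& Zhang \cite{SUZ}, which was developed in \cite{Ch,Y,Ga}; Hajli \cite{Ha} gives a recent approach through arithmetic volumes. We are closer to the proofs in dimension one \cite{Bi,BR,FR}, which combine the product formula for Vandermonde determinants with potential theory. Several of our ingredients are borrowed. Bases of polynomials built from iterates, and the resulting bounds for determinants, are due to Baker \cite{Ba} and, in higher dimension, to Looper \cite{Lo}. Yap \cite{Ya} used them to prove quantitative equidistribution for polarized endomorphisms at archimedean places. Interpolation in a slightly larger degree appears in the work of Lev \& Ortega-Cerd\`a \cite{LO} on Fekete points. Claim~\ref{exchange} below is a variant of Sylvester's exchange identity \cite[\S8.1]{Fu}. The maps $(f^i,g^i)$ come from \cite{Le}, and the Nullstellensatz is used as in \cite{K,Le}. For Theorem~C we follow Fakhruddin's strategy \cite{Fa} of lifting from finite fields, as do Lee and Xie \cite{X}. What appears to be new is Proposition~\ref{compare}, and its use in place of potential theory and intersection theory.

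Sections~2--4 establish a criterion for equidistribution. Section~5 deduces Theorem~B. Section~6 proves Theorems~C and~A and is independent of Section~5.

\section{Preliminaries}

\subsection{Notations}
For each place $w$ of $K$ we fix an embedding $\Kb\subset\cc_w$. The absolute value $|\cdot|_w$ extends the usual or the $p$-adic one on $\qq$.

\medskip
\begin{tabular}{l@{\quad}l}
$M_K$ & the set of places of $K$\\
$\kappa$, $n_w$ & $[K:\qq]$ and $[K_w:\qq_w]/\kappa$\\
$\|\cdot\|_w$ & the maximum norm on $\cc_w^r$\\
$K[X]$ & the ring $K[X_1,\dots,X_n]$\\
$V_N$ & the polynomials in $K[X]$ of degree at most $N$\\
$D_N$ & $\dim V_N=\binom{N+n}{n}$
\end{tabular}
\medskip

An \emph{$M_K$-constant} is a family of real numbers $c_w\ge0$, all but finitely many of them zero. The height of $a\in\Kb^r$ is
\[
h(a)=\sum_{w\in M_K}n_wh_w(a),\qquad
h_w(a)=\frac1{|\Gamma_a|}\sum_{b\in\Gamma_a}\log^+\|b\|_w .
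\]
In particular $h_v\le\kappa h$. If $\alpha$ is a nonzero coordinate of $a$, then $\log^+\|a/\alpha\|_w\le\log^+\|a\|_w-\log|\alpha|_w$, and likewise for all conjugates. So the product formula gives
\begin{equation}\label{product}\tag{A}
h(a/\alpha)\le h(a).
\end{equation}

Every proper subvariety of $\af^n_{\Kb}$ lies in a hypersurface defined over $K$. Hence, if $Q_1,Q_2,\dots$ lists the nonzero elements of $K[X]$, any sequence with $(Q_1\cdots Q_m)(x_m)\neq0$ for all $m$ is generic.

\subsection{Test functions}
The open subset $\Berk(\af^n_{\cc_v})$ of $\Berk(\pp^n_{\cc_v})$ consists of the multiplicative seminorms $P\mapsto|P(z)|$ on $\cc_v[X]$ that extend $|\cdot|_v$. It has the weakest topology making every $|P|$ continuous, and it equals $\cc^n$ if $v$ is archimedean. Put $\|z\|=\max_j|X_j(z)|$. The polydiscs $E_R=\{\|z\|\le R\}$ are compact.

\begin{lem}\label{test}
The functions $\log^+|P|$, for $P\in\cc_v[X]$, span a dense subspace of $C(E_R,\mathbb R)$.
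\end{lem}

\begin{proof}
The functions $|P|$ separate points, include $1$, and are closed under multiplication. Their span is therefore dense by the Stone--Weierstrass theorem. If $|P|\le T$ on $E_R$, then
\[
|P(z)|=\int_0^T\log^+\frac{|P(z)|}{r}\,dr\qquad(z\in E_R).
\]
The integral over $(0,\eta)$ tends to $0$ with $\eta$, uniformly in $z$. The integral over $[\eta,T]$ is a uniform limit of Riemann sums, whose nodes can be taken in the dense set $|\cc_v^*|_v$. These sums are linear combinations of functions $\log^+|P/c|$ with $c\in\cc_v^*$.
\end{proof}

\subsection{The growth of polynomial maps}

\begin{df}
Let $e\ge1$. A tuple $q=(q_1,\dots,q_r)$ of elements of $K[X]$ is \emph{$e$-proper} if the leading forms of those $q_l$ that have degree at least $e$ have no common zero in $\Kb^n\setminus\{0\}$.
\end{df}

In this case the Nullstellensatz puts $X_1^M,\dots,X_n^M$ in the ideal of these forms, for some $M\geq1$. Taking homogeneous parts, and then replacing each leading form by $q_l$, we obtain identities in $K[X]$
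\begin{equation}\label{null}\tag{B}
X_j^M=\sum_{l\,:\,\deg q_l\ge e}A_{jl}\,q_l+B_j,\qquad
\deg A_{jl}\le M-\deg q_l,\quad \deg B_j<M.
\end{equation}
We call a basis $p_1,p_2,\dots$ of $K[X]$ \emph{adapted} if $\bp_N=(p_1,\dots,p_{D_N})$ is a basis of $V_N$ for every $N\geq0$.

\begin{lem}\label{proper}
Let $q$ be $e$-proper and let $M$ be as in \eqref{null}.
\begin{enumerate}
\item There is an $M_K$-constant $(c_w)$ such that
\[
e\log^+\|x\|_w\le\log^+\|q(x)\|_w+c_w\qquad(x\in\cc_w^n).
\]
\item There is an adapted basis such that, for all $N$,
\[
h\bigl(\bp_N(x)\bigr)\le nM\,h(x)+\frac Ne\,h\bigl(q(x)\bigr)\qquad(x\in\Kb^n).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We may drop the $q_l$ of degree less than $e$.

(1) We may assume $\|x\|_w\ge1$. Then \eqref{null} gives
\[
\|x\|_w^M\le C_w\max\bigl(\|x\|_w^{M-e}\|q(x)\|_w,\ \|x\|_w^{M-1}\bigr),
\]
where $C_w\ge1$, with equality for almost all $w$. So either $\|x\|_w^e\le C_w\|q(x)\|_w$ or $\|x\|_w\le C_w$. Take $c_w=e\log C_w$.

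(2) The space $V_N$ is spanned by the products $X^\alpha q^\beta$ of degree at most $N$ in which all $\alpha_j<M$. This follows by induction on $N$: by \eqref{null}, a monomial of degree $N$ divisible by some $X_j^M$ lies in $\sum_lq_lV_{N-\deg q_l}+V_{N-1}$. Choose an adapted basis among these products. Each entry of $\bp_N$ then has $|\alpha|\le nM$ and $|\beta|\le N/e$.
\end{proof}

\begin{lem}\label{iterates}
Let $\{f,g\}$ be strongly regular, let $F,G$ be the homogeneous parts of $f,g$ of top degree, and let $d=\min(\deg f,\deg g)$. Then $F\circ G=G\circ F=0$. For every $i\ge1$, the origin is the only common zero of the iterates $F^i$ and $G^i$, and
\[
\phi_i=(f^i,g^i):\af^n\to\af^{2n}
\]
is $d^i$-proper.
\end{lem}

\begin{proof}
Both $F\circ G$ and $G\circ F$ equal the part of $f\circ g$ of degree $\deg f\cdot\deg g$, which is zero. The condition $I(f)\cap I(g)=\emptyset$ says that $F$ and $G$ vanish together only at the origin. Let $x\ne0$, and assume by symmetry that $F(x)\ne0$. If $i\geq1$ and $F^i(x)\ne0$, then $G$ vanishes at $F^i(x)$, so $F$ does not. Hence $F^i(x)\ne0$ for all $i$. Finally, each nonzero component of $F^i$ or $G^i$ has degree at least $d^i$ and is the leading form of the corresponding component of $\phi_i$.
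\end{proof}

\section{Comparison of two Galois orbits}

In this section we fix an adapted basis. For points $z_1,\dots,z_r$, put
\[
\Delta(z_1,\dots,z_r)=\det\bigl(p_l(z_j)\bigr)_{1\le l,j\le r}.
\]
If $x\in\Kb^n$ and $p_1(x),\dots,p_r(x)$ are linearly independent over $K$, then $\Delta(z_1,\dots,z_r)\ne0$ for some $z_1,\dots,z_r\in\Gamma_x$. Indeed, these numbers extend to a basis of $K(x)/K$, and the matrix of conjugates of a basis is invertible.

We say that $x$ is \emph{$N$-free} if no nonzero element of $V_N$ vanishes at $x$.

\begin{lem}\label{free}
Let $\{x_m\}$ be a generic sequence of bounded height, and fix $N$. Then $x_m$ is $N$-free for all large $m$.
\end{lem}

\begin{proof}
Suppose that $x=x_m$ is not $N$-free. Then, for some $1\le r<D_N$, the numbers $p_1(x),\dots,p_r(x)$ are independent over $K$ and $p_{r+1}(x)=\sum_{l\le r}\gamma_lp_l(x)$ with $\gamma_l\in K$. This relation holds at every conjugate of $x$. Choose $r$ conjugates with $\Delta\ne0$ and solve for the $\gamma_l$ by Cramer's rule. We see that $h(\gamma_l)$ is bounded independently of $m$. By Northcott's theorem, only finitely many polynomials $p_{r+1}-\sum\gamma_lp_l$ occur. Each of them vanishes at $x_m$ for only finitely many $m$.
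\end{proof}

The next inequality is the main step of the paper.

\begin{prop}\label{compare}
Let $P\in\cc_v[X]$ have degree at most $k$. Let $N,s\geq1$ be integers, and put $N'=N+ks$, $D=D_N$, $D'=D_{N'}$. Suppose that $x,y\in\Kb^n$ are $N'$-free, and that $\bp_{N'}(x)$ and $\bp_{N'}(y)$ have height at most $H$. Then
\[
\frac D{D'}\int\log^+|P|\,d\nu_y\ \le\ \int\log^+|P|\,d\nu_x+\frac{2\kappa(H+\log D')+\log2}{s}.
\]
\end{prop}

\begin{proof}
Choose tuples $\ba=(a_1,\dots,a_{D'})$ in $\Gamma_x$ and $\bb=(b_1,\dots,b_D)$ in $\Gamma_y$ with $\Delta(\ba)\Delta(\bb)\ne0$. Let $I\subset\{1,\dots,D'\}$ and $J\subset\{1,\dots,D\}$ have the same size, possibly zero. Exchange the entries $(a_i)_{i\in I}$ of $\ba$ with the entries $(b_j)_{j\in J}$ of $\bb$, keeping their order, and call the new tuples $\ba_{IJ}$ and $\bb_{IJ}$. Put
\[
\theta_{IJ}=\frac{\Delta(\ba_{IJ})\,\Delta(\bb_{IJ})}{\Delta(\ba)\,\Delta(\bb)},
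\]
and let $\theta$ be the vector of all these numbers.

\begin{claim}\label{height}
$h(\theta)\le2D'(H+\log D')$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{height}]
Each numerator is a signed sum of $D!\,D'!$ products. Each product has exactly one factor $p_l(z)$, with $l\le D'$, for each of the $D+D'$ entries $z$ of $\ba$ and $\bb$. So the vector of numerators has height at most $(D+D')H+\log(D!\,D'!)$. The common denominator is the numerator for $I=J=\emptyset$, and \eqref{product} applies.
\end{proof}

\begin{claim}\label{exchange}
For every $Q\in\cc_v[X]$ of degree at most $N'-N$ and every $J$,
\[
\prod_{j\in J}Q(b_j)=\sum_{|I|=|J|}\theta_{IJ}\prod_{i\in I}Q(a_i).
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{exchange}]
As $\Delta(\ba)\ne0$, the space $V_{N'}\otimes_K\cc_v$ has a Lagrange basis $\ell_1,\dots,\ell_{D'}$, where $\ell_i$ equals $1$ at $a_i$ and $0$ at the other entries of $\ba$. A ratio of two determinants does not depend on the basis, and computing in this one gives
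\[
\Delta(\ba_{IJ})/\Delta(\ba)=\det\bigl(\ell_i(b_j)\bigr)_{i\in I,\,j\in J}.
\]
The entries of $Q\,\bp_N$ have degree at most $N'$, so interpolation gives
\[
Q(b_j)\,\bp_N(b_j)=\sum_{i=1}^{D'}\ell_i(b_j)\,Q(a_i)\,\bp_N(a_i).
\]
The vectors $\bp_N(b_j)$ are the columns of $\Delta(\bb)$. For each $j\in J$, multiply the $j$-th column by $Q(b_j)$ and substitute the last formula. Since the determinant is multilinear and alternating in these columns, we get
\[
\Delta(\bb)\prod_{j\in J}Q(b_j)
=\sum_{|I|=|J|}\det\bigl(\ell_i(b_j)\bigr)_{i\in I,\,j\in J}\ \Delta(\bb_{IJ})\prod_{i\in I}Q(a_i).\qedhere
\]
\end{proof}

Apply Claim~\ref{exchange} with $Q=P^s$ and $J=\{j:|P(b_j)|_v>1\}$. The sum has at most $2^{D'}$ terms, so
\[
s\sum_{j=1}^{D}\log^+|P(b_j)|_v\le s\sum_{i=1}^{D'}\log^+|P(a_i)|_v+\log^+\|\theta\|_v+D'\log2 .
\]
Let $L/K$ be a finite Galois extension containing the coordinates of $x$ and $y$. For $\sigma\in\Gal(L/K)$, we could have chosen $\sigma\ba,\sigma\bb$ in place of $\ba,\bb$, and this replaces $\theta$ by $\sigma\theta$. Thus the inequality holds for $\sigma\ba,\sigma\bb,\sigma\theta$, with the same $P$. Averaging over $\sigma$ gives
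\[
sD\int\log^+|P|\,d\nu_y\le sD'\int\log^+|P|\,d\nu_x+h_v(\theta)+D'\log2 .
\]
Now use $h_v(\theta)\le\kappa h(\theta)$ and Claim~\ref{height}, and divide by $sD'$.
\end{proof}

\section{A criterion for equidistribution}

\begin{thm}\label{criterion}
Let $\{x_m\}$ be a generic sequence in $\af^n(\Kb)$ with the following properties.
\begin{enumerate}
\item For every $\epsilon>0$ there are $e\ge1$ and an $e$-proper tuple $q$ such that $h(q(x_m))\le\epsilon e$ for all large $m$.
\item There is $R\ge1$ such that $\int\log^+(\|z\|/R)\,d\nu_{x_m}(z)\to0$.
\end{enumerate}
Then $\nu_{x_m}$ converges weakly on $\Berk(\pp^n_{\cc_v})$ to a probability measure.
\end{thm}

\begin{proof}
Let $P\in\cc_v[X]$ have degree at most $k$, and put $T_m=\int\log^+|P|\,d\nu_{x_m}$. We first show that $T_m$ converges. By (1) and Lemma~\ref{proper}(1), the heights $h(x_m)$ are bounded. Since $\log^+|P(z)|\le k\log^+\|z\|+O(1)$ and $h_v\le\kappa h$, the $T_m$ are bounded too.

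Fix an integer $t\ge1$ and $\epsilon>0$. Take $q$ as in (1), and the adapted basis of Lemma~\ref{proper}(2). For $s\ge1$, put $N=ts$ and $N'=(t+k)s$. Then
\[
\frac{D_{N'}}{D_N}=\prod_{j=1}^n\frac{N'+j}{N+j}\le\Bigl(1+\frac kt\Bigr)^n
\quad\text{and}\quad D_{N'}\le(N'+1)^n.
\]
For all large $m$, the point $x_m$ is $N'$-free by Lemma~\ref{free}, and $h(\bp_{N'}(x_m))\le C+\epsilon N'$, where $C=nM\sup_m h(x_m)$ does not depend on $s$. So Proposition~\ref{compare} applies to any two terms of large index, and it gives
\begin{multline*}
\Bigl(1+\frac kt\Bigr)^{-n}\limsup_{m\to\infty}T_m\le\liminf_{m\to\infty}T_m+2\kappa\epsilon(t+k)\\
+\frac{2\kappa\bigl(C+n\log((t+k)s+1)\bigr)+\log2}{s}.
\end{multline*}
Let $s\to\infty$, then $\epsilon\to0$, then $t\to\infty$. We get $\limsup T_m\le\liminf T_m$.

Put $E=E_{2R}$. At affine points outside $E$, the function $1+\log^+|P(z)|$ is at most a constant multiple of $\log^+(\|z\|/R)$. By (2), it follows that $\nu_{x_m}(E)\to1$ and that $\int_E\log^+|P|\,d\nu_{x_m}$ converges for every $P$. By Lemma~\ref{test}, $\int_E\varphi\,d\nu_{x_m}$ then converges for every continuous function $\varphi$ on $E$. The limit is a positive linear functional taking $1$ to $1$, so by the Riesz theorem it is a Radon probability measure $\mu$ on $E$. Since $\nu_{x_m}(E)\to1$, we have $\nu_{x_m}\to\mu$ on $\Berk(\pp^n_{\cc_v})$.
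\end{proof}

\section{Equidistribution for strongly regular pairs}

In this section $S=\{f,g\}$ is a strongly regular pair with $\deg f=\deg g=d$. For a place $w$, which we omit from the notation, define functions on $\cc_w^n$ by
\[
u=\log^+\|\cdot\|_w,\qquad \lambda_i=u\circ\phi_i=\max(u\circ f^i,\,u\circ g^i),\qquad\lambda_0=u.
\]

\begin{lem}\label{recursion}
There is an $M_K$-constant $(C_w)$ such that $|\lambda_{i+1}-d\lambda_i|\le C_w$ for all $i\ge0$.
\end{lem}

\begin{proof}
By Lemmas~\ref{proper}(1) and~\ref{iterates} and the triangle inequality, there is an $M_K$-constant $c=c_w$ with
\[
|\lambda_1-du|\le c\quad\text{and}\quad u\circ f\circ g\le(d-1)u+c.
\]
Evaluate the first inequality at $f^i(x)$ and at $g^i(x)$. One direction gives $\lambda_{i+1}\le d\lambda_i+c$. For $i\geq1$ we have $g\circ f^i=(f\circ g)\circ f^{i-1}$ and $f\circ g^i=(f\circ g)\circ g^{i-1}$, so the other direction gives
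\begin{equation}\label{three}\tag{C}
d\lambda_i\le\max\bigl(\lambda_{i+1}+c,\ (d-1)\lambda_{i-1}+2c\bigr).
\end{equation}
Put $C_w=2d^2c$. We prove $d\lambda_i\le\lambda_{i+1}+C_w$ at each point by induction on $i$. It holds for $i=0$, and it is trivial if $d\lambda_i\le C_w$. Otherwise $2c<\lambda_i/d$, and the induction hypothesis gives $d\lambda_{i-1}\le\lambda_i+C_w<(d+1)\lambda_i$. Hence
\[
(d-1)\lambda_{i-1}+2c<\frac{d^2-1}{d}\lambda_i+\frac1d\lambda_i=d\lambda_i,
\]
and \eqref{three} forces $d\lambda_i\le\lambda_{i+1}+c$.
\end{proof}

By telescoping, $\lambda_\infty=\lim d^{-i}\lambda_i$ exists and $|\lambda_i-d^i\lambda_\infty|\le C_w$ for all $i\geq0$. So $\widetilde h_S(x)$ exists, and it is the sum, with weights $n_w$, of the averages of $\lambda_\infty$ over $\Gamma_x$. Put $C_0=\sum n_wC_w$ and $R=\exp C_v$. Since $\lambda_\infty\ge\max(0,u-C_w)$, we obtain
\begin{equation}\label{canonical}\tag{D}
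\bigl|h(\phi_i(x))-d^i\,\widetilde h_S(x)\bigr|\le C_0,\qquad
\int\log^+\frac{\|z\|}R\,d\nu_x(z)\le\kappa\,\widetilde h_S(x).
\end{equation}

\begin{lem}\label{exist}
There is a generic small sequence.
\end{lem}

\begin{proof}
Let $Q\in K[X]$ be nonzero and let $i\ge1$. It suffices to find $x$ with $Q(x)\ne0$ and $\widetilde h_S(x)\le C_1d^{-i}$, where $C_1$ depends only on $S$.

We use Lemma~\ref{iterates}. If $F^i(x)=G^i(x)$, then both $F$ and $G$ vanish at this common value. So the value is $0$, and $x=0$. Thus $\psi=f^i-g^i$ is $d^i$-proper. By the proof of Lemma~\ref{proper}(2), $K[X]$ is a finite module over $K[\psi]$, so $\psi:\af^n\to\af^n$ is dominant. The image of $\{Q\ne0\}$ therefore contains a nonempty Zariski open set. Hence we can choose $x$ such that $Q(x)\ne0$ and all coordinates of $\psi(x)$ are roots of unity.

Put $y=f^i(x)$ and $z=g^i(x)$, so that $\|y-z\|_w=1$. Below, the $\lambda_j$ are evaluated at $x$, and $O(1)$ denotes an $M_K$-constant depending only on $S$. Lemma~\ref{recursion} gives $\lambda_{i-1}\le\lambda_i+O(1)$, so
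\[
u(f(z))=u\bigl((f\circ g)(g^{i-1}(x))\bigr)\le(d-1)\lambda_i+O(1).
\]
The same bound holds for $u(f(y)-f(z))$, because $f(Z+T)-f(Z)$ has degree at most $d-1$ in $Z$. Hence it holds for $u(f(y))$, and by symmetry for $u(g(z))$. Therefore
\[
d\lambda_i-C_w\le\lambda_{i+1}\le(d-1)\lambda_i+O(1),
\]
so $\lambda_i\le O(1)$. This applies equally to the conjugates of $x$. Thus $h(\phi_i(x))$ is bounded in terms of $S$, and \eqref{canonical} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Let $\{x_m\}$ be generic and small. The tuple $\phi_i$ is $d^i$-proper, and $\limsup_mh(\phi_i(x_m))\le C_0$ by \eqref{canonical}. Taking $i$ large gives condition (1) of Theorem~\ref{criterion}. Condition (2) also follows from \eqref{canonical}. Hence $\nu_{x_m}$ converges. Interleaving two generic small sequences gives another one, so all such sequences have the same limit $\mu_{S,v}$. They exist by Lemma~\ref{exist}.
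\end{proof}

\begin{rem}\label{dictionary}
In \cite{Le}, a sequence is small if its heights tend to the height of $\pp^n$. We check that this number is $0$. By Lemma~\ref{iterates}, $\phi_i$ extends to a morphism $\pp^n\to\pp^{2n}$ of degree $d^i$, so the functions $d^{-i}\lambda_i$ define a semipositive adelic metric on $\ox_{\pp^n}(1)$. By Lemma~\ref{recursion}, these metrics converge uniformly and are independent of $i$ at almost all places. Their limit is Lee's metric. Its height function is nonnegative and equals $\widetilde h_S$ on $\af^n(\Kb)$.

For an ample line bundle with a semipositive adelic metric, Zhang's inequalities \cite[Theorem~1.10]{Z} place the height of the variety between the infimum of the heights of its points and $\liminf$ of the heights along any generic sequence. By Lemma~\ref{exist}, the height of $\pp^n$ is therefore $0$. This comparison of definitions is our only use of Arakelov theory.
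\end{rem}

\section{Application to regular polynomial automorphisms}

Let $f$ be a regular polynomial automorphism over $K$. Then $\{f,f^{-1}\}$ satisfies Definition~\ref{SR}. The two degrees may differ, but in any case Lemma~\ref{iterates} shows that $\phi_i=(f^i,f^{-i})$ is $2^i$-proper. We first recall the well-known boundedness of periodic points (compare \cite{De,K}).

\begin{lem}\label{bounded}
There is an $M_K$-constant $(c_w)$ such that $\log^+\|x\|_w\le c_w$ for every periodic point $x$ of $f$ and every place $w$.
\end{lem}

\begin{proof}
Lemma~\ref{proper}(1), applied to $\phi_1$, gives
\[
2\log^+\|y\|_w\le\max\bigl(\log^+\|f(y)\|_w,\ \log^+\|f^{-1}(y)\|_w\bigr)+c_w.
\]
Take for $y$ a point of largest norm in the cycle of $x$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Let $Q\in K[X]$ be nonzero. We must find a periodic point at which $Q$ does not vanish. Choose a finite place whose local ring $\ox\subset K$ contains the coefficients of $Q$, of $f^{\pm1}$, and of the identities \eqref{null} for $q=\phi_1$ and $e=2$, and at which $Q$ has nonzero reduction. Choose a finite extension $\mathbf k$ of the residue field and $a\in\mathbf k^n$ with $Q(a)\ne0$. Since $f$ permutes the finite set $\mathbf k^n$, we have $f^N(a)=a$ for some $N\ge1$. Let $\mathfrak a\subset\ox[X]$ be the ideal generated by the $n$ components of $f^N(X)-X$.

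We claim that $\ox[X]/\mathfrak a$ is a finite $\ox$-module. The class $\xi_i$ of $f^i(X)$ modulo $\mathfrak a$ depends only on $i$ modulo $N$, and the $nN$ coordinates of the $\xi_i$ generate $\ox[X]/\mathfrak a$ as an algebra. Substitute $\xi_i$ in \eqref{null}. Since $\phi_1(\xi_i)=(\xi_{i+1},\xi_{i-1})$ and $\deg A_{jl}\le M-2$, the $M$-th power of each generator is a polynomial over $\ox$ of total degree less than $M$ in the generators. So the monomials in the generators with all exponents less than $M$ span $\ox[X]/\mathfrak a$, as claimed.

The kernel $\mathfrak m$ of evaluation at $a$ is a maximal ideal of $\ox[X]$ of height $n+1$. It contains $\mathfrak a$ but not $Q$. Let $\mathfrak p\subset\mathfrak m$ be a prime minimal over $\mathfrak a$. By Krull's height theorem $\mathfrak p$ has height at most $n$, so the domain $B=\ox[X]/\mathfrak p$ is not a field. If the maximal ideal of $\ox$ vanished in $B$, then $B$ would be a finite domain, and hence a field. Thus $\ox\subset B$, and the fraction field of $B$ is a finite extension of $K$. The image $x\in B^n$ of $X$ is then an algebraic point with $f^N(x)=x$ and $Q(x)\ne0$.
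\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $\{x_m\}$ be a generic sequence of periodic points; one exists by Theorem~C. Iterates and Galois conjugates of periodic points are periodic. So Lemma~\ref{bounded} gives
\[
h(\phi_i(x_m))\le\sum_wn_wc_w\qquad\text{for all }i\text{ and }m.
\]
Since $\phi_i$ is $2^i$-proper, condition (1) of Theorem~\ref{criterion} holds. The same lemma shows that every $\nu_{x_m}$ is supported in $E_R$ with $R=\exp c_v$, so condition (2) holds as well. Hence $\nu_{x_m}$ converges weakly to a probability measure $\mu_{f,v}$ supported in $E_R$. Interleaving two generic sequences of periodic points shows that the limit does not depend on the sequence.

Finally, $\{f(x_m)\}$ is again a generic sequence of periodic points, and $f_*\nu_{x_m}=\nu_{f(x_m)}$ because $f$ is an automorphism defined over $K$. As $f$ is continuous on $E_R$, passing to the limit gives $f_*\mu_{f,v}=\mu_{f,v}$.
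\end{proof}

Being limits of the same sequences, our measures $\mu_{f,v}$ and $\mu_{S,v}$ coincide with the Chambert-Loir measures of \cite{Le}.

\end{document}
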